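\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vt}{\mathbf{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Prime graphs with a given number of non-essential vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
There are three ways to remove a vertex when taking a vertex-minor, and a vertex of a prime graph is called non-essential if at least two of them preserve primeness. Kim and Oum determined the prime graphs with at most two non-essential vertices. We determine, for every $k$, the prime graphs with at most $k$ non-essential vertices. Up to local equivalence, they are obtained from graphs on at most $k$ vertices by attaching paths according to an explicit rule.

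We deduce two sharp bounds. First, a prime graph with at least four vertices that is not locally equivalent to a cycle has at least $r+2$ non-essential vertices, where $r$ is the number of essential vertices that are not internal to any tight path. Second, a prime graph with at most $k$ non-essential vertices, where $k\ge2$, has rank-width at most $\lceil 2k/3\rceil$. We also solve the classification problem for every $k$ for pivot-minors and for $3$-connected binary matroids.
\end{abstract}

\section{Introduction}

Call an edge of a simple $3$-connected graph \emph{non-essential} if it can be deleted or contracted so that the graph stays simple and $3$-connected. Tutte~\cite{Tutte} proved that only the wheels have no such edge. Oxley and Wu showed that the number of these edges is never one~\cite{OWa}, and they listed the graphs for which it is two~\cite{OWb} or three~\cite{OWc}. Their first two papers also treat matroids. Liu~\cite{Liu} showed that the $3$-connected graphs with $k\ge2$ non-essential edges arise from wheels by three kinds of operations.

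We study the corresponding problem for vertex-minors and pivot-minors. Graphs are simple unless they are called multigraphs. The graph $G*v$, obtained by \emph{local complementation} at $v$, results from complementing the subgraph of $G$ induced on the neighborhood $N_G(v)$. \emph{Pivoting} an edge $vw$ produces $G\wedge vw:=G*v*w*v$. These operations generate \emph{local equivalence} and \emph{pivot equivalence}, respectively. We put $G/v:=G\wedge vw\setminus v$ for a neighbor $w$ of $v$, and $G/v:=G\setminus v$ if $v$ is isolated. Different choices of $w$ give pivot-equivalent graphs.

The \emph{cut-rank} $\rho_G(X)$ of $X\subseteq V(G)$ is the rank over $\GF(2)$ of the $X\times(V(G)-X)$ submatrix of the adjacency matrix. A \emph{split} is a partition $(X,Y)$ of $V(G)$ with $|X|,|Y|\ge2$ and $\rho_G(X)\le1$, and $G$ is \emph{prime} if it has none. A vertex $v$ is \emph{non-essential} if two or more of $G\setminus v$, $G/v$, $G*v\setminus v$ are prime, and \emph{essential} otherwise. It is \emph{non-pivotal} if at least one of $G\setminus v$, $G/v$ is prime, and \emph{pivotal} otherwise.

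Allys~\cite{Allys} proved the analogue of Tutte's theorem, with cycles in the role of wheels. Kim and Oum strengthened it as follows. Let $\Theta$ consist of the graphs formed by two or more internally disjoint paths with the same two ends, none of which has length two.

\begin{theorem}[Kim and Oum~{\cite[Theorems~1.1, 1.5, and~1.6]{KO}}]\label{thm:KO}
Let $G$ be a prime graph with at least four vertices.
\begin{enumerate}[label=\rm(\roman*)]
\item If $G$ is not locally equivalent to a cycle, then it has at least two non-essential vertices.
\item $G$ has at most two non-essential vertices if and only if it is locally equivalent to a graph in $\Theta$.
\item $G$ has at most two non-pivotal vertices if and only if it is pivot-equivalent to a graph in $\Theta$.
\end{enumerate}
\end{theorem}

We know of no earlier classification beyond two vertices. We give one for every number of vertices, using the following construction.

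A \emph{frame} is a triple $(F,D,R)$, where $F$ is a graph, $D$ is an independent set of $F$, and $R$ is a loopless multigraph on $V(F)$. The vertices of $F$ are the \emph{terminals}. For a terminal $x$, let
\[
\pi(x):=\begin{cases}\{x\}&\text{if }x\notin D,\\ N_F(x)&\text{if }x\in D,\end{cases}
\qquad\qquad
F\ominus x:=\begin{cases}F\setminus x&\text{if }x\notin D,\\ F/x&\text{if }x\in D.\end{cases}
\]
An \emph{expansion} of the frame is a graph obtained from $F$ by adding, for each edge $e=xy$ of $R$, a path $P_e$ of new vertices in one of two ways.
\begin{itemize}
\item $P_e$ has at least two vertices. One end is joined to all of $\pi(x)$ and the other to all of $\pi(y)$. We call $e$ \emph{long}.
\item $P_e$ has one vertex, which is joined to all of the symmetric difference $\pi(x)\triangle\pi(y)$. We call $e$ \emph{short}.
\end{itemize}
When $D=\emptyset$, we are just adding a subdivision of $R$ to $F$.

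A \emph{weak cut} is a pair $(A,B)$ of disjoint nonempty sets of terminals such that either
\begin{itemize}
\item $(A,B)$ is a split of $F$, or
\item exactly one terminal $c$, called the \emph{hinge}, is outside $A\cup B$, and $F\ominus c$ has no edge between $A$ and $B$.
\end{itemize}
An edge of $R$ \emph{crosses} $(A,B)$ if it has one end in $A$ and the other in $B$. It is \emph{critical} if it is the only edge of $R$ crossing some weak cut. An expansion is \emph{admissible} if all of its short edges are critical. Let $\Theta_k$ be the set of admissible expansions of frames with at most $k$ terminals.

\begin{theorem}\label{thm:main}
Let $k\ge2$. A prime graph with at least four vertices has at most $k$ non-essential vertices if and only if it is locally equivalent to a graph in $\Theta_k$.
\end{theorem}

We also determine which expansions are prime.

\begin{theorem}\label{thm:prime}
An expansion of $(F,D,R)$ with at least four vertices is prime if and only if it has no twins, it has no vertex of degree at most one, and every weak cut is crossed by an edge of $R$.
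\end{theorem}

The conditions on weak cuts depend only on $F$, on $D$, and on whether each pair of terminals is joined by zero, one, or more edges of $R$. So for each $k$ we obtain finitely many explicit families. A frame with two terminals has no weak cut, and a prime expansion of it with at least four vertices has $D=\emptyset$. Thus the case $k=2$ is Theorem~\ref{thm:KO}(ii). The next case is the counterpart of~\cite{OWc}.

\begin{corollary}\label{cor:three}
A prime graph with at least four vertices has at most three non-essential vertices if and only if it is locally equivalent to a graph $H$ of one of the following types.
\begin{enumerate}[label=\rm(\roman*)]
\item $H$ consists of a set $T$ of at most three vertices and of internally disjoint paths, each meeting $T$ exactly in its two ends. If one of these paths has length two, then no other has the same ends.
\item $H$ has vertices $x,y,z$ such that $N_H(z)=\{x,y\}$ and each component of $H-\{x,y,z\}$ is a path with at least two vertices. In each such path, the two ends have distinct nonempty sets of neighbors in $\{x,y\}$, and the other vertices have no neighbor in $\{x,y\}$.
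\end{enumerate}
\end{corollary}

The classification yields two lower bounds on the number of non-essential vertices. A vertex $v$ of $G$ is \emph{inner} if there are $3$-element sets $X$ and $Y$ of cut-rank $2$ with $|X\cap Y|=2$ and $v\in X\cap Y$. In the language of~\cite{KO}, it is an internal vertex of a tight path. The first bound strengthens Theorem~\ref{thm:KO}(i).

\begin{theorem}\label{thm:count}
Let $G$ be a prime graph with at least four vertices that is not locally equivalent to a cycle. If exactly $r$ essential vertices of $G$ are not inner, then $G$ has at least $r+2$ non-essential vertices. Equality is attained for every $r\ge0$.
\end{theorem}

In particular, if $G$ has no inner vertex, then more than half of its vertices are non-essential. The second bound says that the number of non-essential vertices grows linearly with the rank-width.

\begin{theorem}\label{thm:rw}
Let $k\ge2$. Every prime graph with at most $k$ non-essential vertices has rank-width at most $\lceil 2k/3\rceil$. Equality is attained for every $k$.
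\end{theorem}

For pivot-minors we need one more operation. A set $I$ of vertices of a graph $H$ is \emph{even} if all degrees in $H[I]$ are even. We obtain $H*I$ as follows. As long as $I$ contains two adjacent vertices, pivot the edge between them and remove both from $I$. Then apply a local complementation at each vertex remaining in $I$. We will see that, for even $I$, the result is unique up to pivot equivalence.

In an expansion $H$, an edge $e=xy$ of $R$ is \emph{rigid} if $P_e$ has exactly two vertices and $\pi(x)\triangle\pi(y)=\pi(z)$ for some terminal $z$. An even set $I$ is \emph{compatible} if every vertex that belongs to $I$, or has an odd number of neighbors in $I$, is a terminal or lies on $P_e$ for a rigid edge $e$. Let $\Theta_k^*$ be the set of graphs $H*I$, where $H$ is an admissible expansion with at most $k$ terminals and $I$ is compatible.

\begin{theorem}\label{thm:pivot}
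Let $k\ge2$. A prime graph with at least four vertices has at most $k$ non-pivotal vertices if and only if it is pivot-equivalent to a graph in $\Theta_k^*$.
\end{theorem}

The extra operation is not needed for bipartite graphs.

\begin{theorem}\label{thm:bip}
Let $k\ge2$. A prime bipartite graph with at least four vertices has at most $k$ non-pivotal vertices if and only if it is pivot-equivalent to a graph in $\Theta_k$.
\end{theorem}

A binary matroid with at least four elements is $3$-connected exactly when its fundamental graphs are prime. In that case its non-essential elements, those whose deletion or contraction is $3$-connected, are the non-pivotal vertices of these graphs; see~\cite[Appendix~B]{KO}. So, for $k\ge2$, \emph{a $3$-connected binary matroid with at least four elements has at most $k$ non-essential elements if and only if it has a fundamental graph in $\Theta_k$}. The case $k=2$ is due to Oxley and Wu~\cite{OWb}.

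Our starting point is the theorem of Kim and Oum that the essential vertices are partitioned by tight paths. We also use their idea of choosing an Eulerian vector adapted to these paths~\cite[Section~5]{KO}. Two new difficulties appear when $k\ge3$. The natural candidate for the vector need not be Eulerian, which is the reason for the set $D$. Also, a vertex can be essential because of a split with two large sides, which is the reason for weak cuts.

Section~\ref{sec:iso} collects what we need about isotropic systems. Section~\ref{sec:exp} proves Theorem~\ref{thm:prime}, and Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:three}. Section~\ref{sec:bounds} contains the proofs of Theorems~\ref{thm:count} and~\ref{thm:rw}, and Section~\ref{sec:pivot} those of Theorems~\ref{thm:pivot} and~\ref{thm:bip}. Appendix~\ref{app} shows that neither $D$ nor $I$ can be omitted, even for $k=3$.

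\section{Isotropic systems}\label{sec:iso}

Isotropic systems are due to Bouchet~\cite{B87,B88,B89}. A fuller account is in~\cite[Section~3]{KO}. We abbreviate $X\cup\{v\}$ and $X-\{v\}$ to $X+v$ and $X-v$.

\subsection{Presentations and minors}

Let $K=\{0,\alpha,\beta,\gamma\}$ be the $2$-dimensional space over $\GF(2)$, with the bilinear form for which $\inn{x}{y}=1$ exactly when $x$ and $y$ are distinct and nonzero. Summing over the coordinates gives a form on $K^V$. The \emph{weight} of a vector is the size of its support, and a vector is \emph{complete} if its support is $V$. We write $\vf[X]$ for the vector that agrees with $\vf$ on $X$ and is zero elsewhere, and $\vf[v]$ for $\vf[\{v\}]$. The symbols $\alpha,\beta,\gamma$ also denote constant vectors.

An \emph{isotropic system} is a pair $S=(V,L)$, where $L$ is a $|V|$-dimensional subspace of $K^V$ in which any two vectors are orthogonal. For $X\subseteq V$, let
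\[
L_X:=\{\vf\in L:\supp(\vf)\subseteq X\}
\qquad\text{and}\qquad
\rho_S(X):=|X|-\dim L_X .
\]
For $v\in V$ and nonzero $x\in K$, the restrictions to $V-v$ of the vectors $\vf\in L$ with $\vf(v)\in\{0,x\}$ form an isotropic system $S|^v_x$. These operations commute at distinct vertices, and repeating them gives the \emph{minors} of $S$.

A \emph{presentation} of $S$ is a triple $(G,\va,\vb)$, where $G$ is a graph on $V$ and $\va,\vb$ are complete vectors differing at every vertex, such that the vectors $\vb[v]+\va[N_G(v)]$ for $v\in V$ form a basis of $L$. We call $G$ a \emph{fundamental graph} of $S$. Every graph $H$ defines an isotropic system $S(H)=(V(H),L(H))$ with presentation $(H,\alpha,\beta)$ and basis
\[
\vh_v:=\beta[v]+\alpha[N_H(v)]\qquad(v\in V(H)).
\]
Each $\vf\in L(H)$ is the sum of those $\vh_v$ for which $\vf(v)\in\{\beta,\gamma\}$. Hence $L(H)$ has a vector of weight $1$ or $2$ if and only if $H$ has a vertex of degree at most one or a pair of \emph{twins}, that is, two vertices with the same neighbors outside the pair. If $(H,\va,\vb)$ is a presentation of $S$, we may rename the nonzero elements of $K$ at each vertex so that $\va=\alpha$, $\vb=\beta$, and $S=S(H)$.

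A complete vector $\va$ is \emph{Eulerian} if $\va[X]\notin L$ for all nonempty $X\subseteq V$. In the next proposition, (i)--(iv) are due to Bouchet~\cite{B88,B89} and (v) to Oum~\cite[Proposition~10.1]{Oum}.

\begin{proposition}\label{prop:basic}
Let $(G,\va,\vb)$ be a presentation of $S$.
\begin{enumerate}[label=\rm(\roman*)]
\item A vector is Eulerian if and only if it is the second entry of a presentation of $S$. The fundamental graphs of $S$ are the graphs locally equivalent to $G$.
\item $\rho_S=\rho_G$.
\item For $x=\va(v)$, $\vb(v)$, $\va(v)+\vb(v)$, the minor $S|^v_x$ has the fundamental graph $G\setminus v$, $G/v$, $G*v\setminus v$, respectively. Moreover, $S(H)|^v_\alpha=S(H\setminus v)$ for every graph $H$.
\item $(G*u,\,\va+\vb[u],\,\vb+\va[N_G(u)])$ is a presentation of $S$. For an edge $uv$, so is the triple obtained by replacing $G$ with $G\wedge uv$ and exchanging the values of $\va$ and $\vb$ at $u$ and at $v$.
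\item If $(G',\va',\vb')$ is a presentation of $S$ with $\va'+\vb'=\va+\vb$, then $G'$ is pivot-equivalent to $G$.
\end{enumerate}
\end{proposition}

By (ii) and (iii), if $S'=S|^v_x$, then $\rho_{S'}(X-v)\le\rho_S(X)\le\rho_{S'}(X-v)+1$ for all $X\subseteq V$. The next lemma follows by counting dimensions; see Allys~\cite[Lemma~3.1 and Proposition~3.2]{Allys}.

\begin{lemma}\label{lem:conn}
Let $S=(V,L)$ have no vector of weight $1$. Let $v\in V$, $X\subseteq V-v$, and $W:=\{\vf(v):\vf\in L_{X+v}\}$. Then $\rho_S(X+v)=\rho_S(X)+1-\dim W$. If $S'=S|^v_x$, then $\rho_{S'}(X)=\rho_S(X)-1$ when $x\in W$, and $\rho_{S'}(X)=\rho_S(X)$ otherwise.
\end{lemma}

\begin{lemma}\label{lem:euler}
Let $\vp$ be a complete vector, and let $M\subseteq V$ be maximal such that $\vp[Z]\notin L$ for all nonempty $Z\subseteq M$. Then every complete vector $\va$ that agrees with $\vp$ exactly on $M$ is Eulerian.
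\end{lemma}
\begin{proof}
For each $d\in V-M$ there is a set $Z_d$ with $d\in Z_d\subseteq M+d$ and $\vp[Z_d]\in L$. Suppose that $\va[X]\in L$. Since $\inn{\va[X]}{\vp[Z_d]}=0$, we have $d\notin X$. Thus $X\subseteq M$ and $\vp[X]=\va[X]\in L$, so $X=\emptyset$.
\end{proof}

\subsection{Triangles}

We call $S$ \emph{prime} if its fundamental graphs are prime. A nonzero $x\in K$ is \emph{bad at $v$} if $S|^v_x$ is not prime. For a presentation $(G,\va,\vb)$, the vertex $v$ is essential in $G$ if and only if at least two values are bad at $v$. It is pivotal in $G$ if and only if $\va(v)$ and $\vb(v)$ are both bad at $v$. No graph on exactly four vertices is prime.

A \emph{triangle} is a vector of $L$ of weight $3$. A \emph{tight path} is a sequence of at least three distinct vertices in which any three consecutive vertices form the support of a triangle. For the following facts, see Allys~\cite{Allys} and~\cite[Sections~3 and~4]{KO}; part (v) is~\cite[Lemma~4.6]{KO}.

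\begin{lemma}\label{lem:tri}
Let $S=(V,L)$ be prime with $|V|\ge5$.
\begin{enumerate}[label=\rm(\roman*)]
\item $L$ has no vector of weight $1$ or $2$.
\item A $3$-element set $X$ supports a triangle if and only if $\rho_S(X)=2$, and this triangle is unique.
\item Two triangles whose supports share exactly one vertex agree there. Two triangles whose supports share exactly two vertices differ at both.
\item If $\vt$ is a triangle and $\vt(v)\ne0$, then $\vt(v)$ is bad at $v$.
\item If distinct values $x,y$ are bad at $v$, then some triangle $\vt$ has $\vt(v)\in\{x,y\}$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Kim and Oum~\cite{KO}]\label{thm:paths}
Let $G$ be a prime graph with at least five vertices that is not locally equivalent to a cycle, and let $N$ be its set of non-essential vertices. Then $S(G)$ has a collection of tight paths $xv_1\cdots v_my$, each with $x,y\in N$, whose sets $\{v_1,\dots,v_m\}$ partition $V(G)-N$. No support of a triangle meets two of these sets.
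\end{theorem}

This is a restatement of results in~\cite[Section~4]{KO}. Every essential vertex lies in the support of a triangle, and every such support extends to a maximal tight path. A maximal tight path containing an essential vertex has the stated form, with all $v_i$ essential, by~\cite[Lemma~4.3 and Proposition~4.15]{KO}. The sets of essential vertices on two maximal tight paths are equal or disjoint by~\cite[Corollary~4.19]{KO}. We keep one path for each set.

\section{Expansions of frames}\label{sec:exp}

Let $H$ be an expansion of $(F,D,R)$. The vertices outside $F$ are the \emph{path vertices}. For an edge $e=xy$ of $R$, the \emph{sequence} of $e$ is $x,v_1,\dots,v_m,y$, where $P_e=v_1\cdots v_m$ and, if $e$ is long, $v_1$ is the end joined to $\pi(x)$. For a path vertex $v$, let $v^-$ and $v^+$ be its predecessor and successor in its sequence, and put $\pi(v):=\{v\}$. Then $N_H(v)=\pi(v^-)\triangle\pi(v^+)$.

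Let $\vp$ be the complete vector with value $\beta$ on $D$ and $\alpha$ elsewhere. For a terminal $c$, the graph $F\ominus c$ is a fundamental graph of $S(F)|^c_{\vp(c)}$. For every vertex $u$, the vector $\vp[u]+\alpha[\pi(u)]$ is either $0$ or $\vh_u$, so it belongs to $L(H)$. Therefore each path vertex $v$ gives a triangle
\[
\vt_v:=\vp[v^-]+\beta[v]+\vp[v^+]\in L(H).
\]
We use this notation for every expansion.

\begin{lemma}\label{lem:lift}
\begin{enumerate}[label=\rm(\roman*)]
\item If $\vp[Z]\in L(H)$, then $Z$ consists of terminals.
\item For each $\vf\in L(F)$, extended by zeros, there is a set $Z$ of path vertices with $\vf+\alpha[Z]\in L(H)$. For each $v\in Z$, some terminal $x\in\{v^-,v^+\}$ has $\vf(x)\notin\{0,\vp(x)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $Z$ in (ii) exists because $F$ is an induced subgraph of $H$. The other assertions follow from orthogonality to the triangles $\vt_v$.
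\end{proof}

We call $\vf+\alpha[Z]$ the \emph{lift} of $\vf$. For a set $A$ of terminals, let $\hat A$ be the union of $A$ and all sets $V(P_e)$ such that $e$ has an end in $A$.

\begin{lemma}\label{lem:uncrossed}
Let $(A,B)$ be a weak cut crossed by no edge of $R$. If it has no hinge, then $(\hat A,\hat B)$ is a split of $H$. If it has a hinge $c$, then $(\hat A,\hat B)$ partitions $V(H)-c$, and $\rho_{S'}(\hat A)=0$ for $S':=S(H)|^c_{\vp(c)}$. In both cases, $H$ is not prime if $|V(H)|\ge4$.
\end{lemma}
\begin{proof}
As $R$ is loopless, each of its edges meets exactly one of $A$ and $B$. So each path vertex lies in exactly one of $\hat A$ and $\hat B$.

Suppose that there is no hinge. Take the lifts of a basis of $L(F)_A$, together with the triangles $\vt_v$ for $v\in\hat A-A$. These vectors are supported in $\hat A$. They are linearly independent, because $\vt_v$ is the only one with a value outside $\{0,\alpha\}$ at $v$. Hence $\rho_H(\hat A)\le\rho_F(A)\le1$.

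Suppose that $c$ is the hinge. Then $S(F)|^c_{\vp(c)}$ has $|A|$ independent vectors supported in $A$. They are restrictions of vectors $\vf\in L(F)_{A+c}$ with $\vf(c)\in\{0,\vp(c)\}$. The lifts of these vectors and the triangles $\vt_v$ for $v\in\hat A-A$ are supported in $\hat A+c$, and they have value $0$ or $\vp(c)$ at $c$. As before, they give $|\hat A|$ independent vectors of $S'$ supported in $\hat A$. Thus $\rho_{S'}(\hat A)=\rho_{S'}(\hat B)=0$, and so $\rho_H(\hat A),\rho_H(\hat B)\le1$. If $|V(H)|\ge4$, then one of $\hat A,\hat B$ has at least two vertices and is a side of a split.
\end{proof}

Geelen~\cite[Proposition~5.5]{Geelen} proved that a prime graph with at least four vertices stays prime when two of its vertices are joined by a new path of length at least three. Theorem~\ref{thm:prime} is a result of the same kind in which $F$ is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
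The conditions are necessary by Lemmas~\ref{lem:tri}(i) and~\ref{lem:uncrossed}. For the converse, let $S=S(H)=(V,L)$. We assume that $L$ has no vector of weight $1$ or $2$ and that $H$ has a split, and we find a weak cut crossed by no edge of $R$.

\medskip\noindent
\textbf{Case I.} There are a vertex $c$ and a partition $(X,Y)$ of $V-c$ into nonempty sets such that $S':=S|^c_{\vp(c)}$ has $\rho_{S'}(X)=0$.

Write $S'=(V-c,L')$. By counting dimensions, $L'=L'_X\oplus L'_Y$. For a path vertex $v\ne c$, the restriction of $\vt_v$ belongs to $L'$. If its support met both $X$ and $Y$, then $L'$ would have a vector of weight $1$, and $L$ would have one of weight $1$ or $2$. Therefore two consecutive vertices of a sequence, neither of which is $c$, lie on the same side of $(X,Y)$. In particular, each path vertex other than $c$ is on the same side as some terminal. So $A:=X\cap V(F)$ and $B:=Y\cap V(F)$ are nonempty.

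If $c$ is a terminal, then $S(F)|^c_{\vp(c)}$ is a minor of $S'$. Hence $(A,B)$ is a weak cut with hinge $c$, and no edge of $R$ crosses it.

Otherwise $c$ lies on some $P_e$, and $S(F)$ is a minor of $S'$. Then $\rho_F(A)=0$, and no edge of $R$ other than $e$ joins $A$ to $B$. If $|A|=|B|=1$, then $F$ is edgeless and $e$ is the only edge of $R$, so the terminals have degree at most one in $H$. Thus we may assume that $|A|\ge2$. Choose $c'\in A$, taking an end of $e$ if $e$ joins $A$ to $B$. Then $(A-c',B)$ is a weak cut with hinge $c'$, and no edge of $R$ crosses it.

\medskip\noindent
\textbf{Case II.} Case I does not occur.

Every split $(X,Y)$ of $H$ has the following properties, which also hold with $X$ and $Y$ exchanged.
\begin{enumerate}[label=\rm(\alph*)]
\item $|X|\ge3$. Otherwise $L_X$ contains a vector of weight $1$ or $2$.
\item For each path vertex $v$, the vertices $v^-$ and $v^+$ are on the same side. Otherwise we may assume that $v,v^+\in X$ and $c:=v^-\in Y$. Then $\vt_v\in L_{X+c}$, and Lemma~\ref{lem:conn} puts us in Case~I.
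\item If $v\in X$ is a path vertex and $v^-,v^+\in Y$, then $(X-v,Y+v)$ is a split. This follows from (a) and Lemma~\ref{lem:conn}, since $\vt_v\in L_{Y+v}$.
\end{enumerate}
In (c), both $v^-$ and $v^+$ must be terminals. Indeed, if one of them were a path vertex $w$, then one of the two splits would violate (b) at $w$. So moving $v$ does not affect $\supp(\vt_w)$ for any other path vertex $w$. After repeating such moves, we obtain a split $(X,Y)$ in which each $\supp(\vt_v)$, and hence each sequence, lies on one side.

Each side now contains two terminals, because a side containing a path vertex contains both ends of its sequence. Therefore $(X\cap V(F),Y\cap V(F))$ is a split of $F$ crossed by no edge of $R$.
\end{proof}

\begin{lemma}\label{lem:suff}
Let $H$ be a prime admissible expansion with at least five vertices. Then $\alpha$ and $\beta$ are bad at every path vertex.
\end{lemma}
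\begin{proof}
Let $v$ lie on $P_e$. The value $\beta=\vt_v(v)$ is bad by Lemma~\ref{lem:tri}(iv). If $e$ is long, then so is $\alpha=\vt_w(v)$, where $w$ is a neighbor of $v$ on $P_e$. If $e$ is short, then it is critical. In that case $H\setminus v$ is an expansion of $(F,D,R\setminus e)$ with an uncrossed weak cut, and it is not prime by Lemma~\ref{lem:uncrossed}.
\end{proof}

An expansion is \emph{tidy} if it is prime, it has at least five vertices, and $\vt(x)\in\{0,\vp(x)\}$ for every triangle $\vt$ and every terminal $x$.

\begin{lemma}\label{lem:tidy}
Let $v$ be a vertex of $P_e$ in a tidy expansion. If $e$ is short, then $\vt(v)\in\{0,\beta\}$ for every triangle $\vt$. Moreover, $v$ is inner if and only if $e$ is long.
\end{lemma}
\begin{proof}
If $e$ is short, then $0=\inn{\vt}{\vt_v}=\inn{\vt(v)}{\beta}$, and so $v$ is not inner by Lemma~\ref{lem:tri}(iii). If $v$ has a neighbor $w$ on $P_e$, then the supports of $\vt_v$ and $\vt_w$ show that $v$ is inner.
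\end{proof}

\section{Prime graphs with at most $k$ non-essential vertices}\label{sec:main}

We now show that every prime graph with at least five vertices, unless it is locally equivalent to a cycle, has a normal form whose terminals are its non-essential vertices. The last sentence of the proposition will be used only for bipartite graphs.

\begin{proposition}\label{prop:normal}
Let $G$ be a prime graph with at least five vertices that is not locally equivalent to a cycle, and let $N$ be its set of non-essential vertices. Then $S(G)$ has a presentation $(H,\va,\vb)$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $H$ is a tidy admissible expansion of a frame with terminal set $N$, and
\item no support of a triangle meets two of the paths $P_e$.
\end{enumerate}
If $\gamma$ is bad at no vertex of $S(G)$, then we may also require that $\va(v)\ne\gamma$ for all $v$.
\end{proposition}
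\begin{proof}
Write $S(G)=(V,L)$, and take the tight paths of Theorem~\ref{thm:paths}. Let $R$ be the multigraph on $N$ with one edge $xy$ for each of these paths $xv_1\cdots v_my$. For $v\in V-N$, let $v^-$ and $v^+$ be the vertices next to $v$ on its path, and let $\vt_v$ be the triangle with support $\{v^-,v,v^+\}$. We define a complete vector $\vp$ as follows.
\begin{itemize}
\item Let $x\in N$. At most one value is bad at $x$, so all triangles that are nonzero at $x$ have the same value there. Let $\vp(x)$ be this value, or $\alpha$ if there is no such triangle.
\item Let $v\notin N$, and suppose that some $w\in\{v^-,v^+\}$ is not in $N$. Put $\vp(v):=\vt_w(v)$. If there are two choices of $w$, then the two supports meet only in $v$. So by Lemma~\ref{lem:tri}(iii), $\vp(v)$ is well defined and differs from $\vt_v(v)$.
\item Let $v\notin N$ and $v^-,v^+\in N$. Let $\vp(v)$ be a value other than $\vt_v(v)$ that is bad at $v$.
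\end{itemize}
For all $v\notin N$ we then have
\begin{equation}\label{eq:t}
\vt_v=\vp[v^-]+\vt_v[v]+\vp[v^+]
\qquad\text{and}\qquad
\vt_v(v)\notin\{0,\vp(v)\}.
\end{equation}
By orthogonality, $\vp[Z]\in L$ implies $Z\subseteq N$.

Choose $M$ and $\va$ as in Lemma~\ref{lem:euler}, and put $D:=V-M$. For $d\in D$, choose $Z_d$ with $d\in Z_d\subseteq M+d$ and $\vp[Z_d]\in L$. Then $Z_d\subseteq N$, and in particular $D\subseteq N$. If $\gamma$ is never bad, then $\vp$ never takes the value $\gamma$, and we choose $\va(d)\ne\gamma$ for $d\in D$ as well.

Let $(H,\va,\vb)$ be a presentation, and rename the values so that $\va=\alpha$ and $\vb=\beta$. Put $F:=H[N]$. For $d\in D$, the vector $\vp[Z_d]$ has a value in $\{\beta,\gamma\}$ only at $d$, so it equals $\vh_d$. Hence $\vp(d)=\beta$ and $N_H(d)=Z_d-d\subseteq N-D$. Thus $(F,D,R)$ is a frame.

Put $\pi(v):=\{v\}$ for $v\notin N$. Adding to~\eqref{eq:t} the vectors $\vh_d$ for $d\in D\cap\{v^-,v^+\}$ gives
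\[
\vt_v[v]+\alpha[\pi(v^-)\triangle\pi(v^+)]\in L .
\]
This vector has a value in $\{\beta,\gamma\}$ only at $v$, so it equals $\vh_v$. Therefore $N_H(v)=\pi(v^-)\triangle\pi(v^+)$ for all $v\notin N$. This means that $H$ is an expansion of $(F,D,R)$, and that $\vp$ and $\vt_v$ are the vectors of Section~\ref{sec:exp}. The expansion is tidy by the choice of $\vp$, and (ii) holds by Theorem~\ref{thm:paths}.

It remains to show that each short edge $e$ is critical. Let $v$ be the vertex of $P_e$. We chose $\vp(v)=\alpha$ to be bad, so the expansion $H\setminus v$ of $(F,D,R\setminus e)$ is not prime. A vector of weight $1$ or $2$ in $L(H\setminus v)$ would extend to a triangle of $L$ with value $\alpha$ at $v$, contrary to Lemma~\ref{lem:tidy}. So by Theorem~\ref{thm:prime}, some weak cut is crossed by no edge of $R\setminus e$. Since $H$ is prime, $e$ crosses it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
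Let $G$ be prime with at least four, and hence at least five, vertices. If $G$ is locally equivalent to a graph in $\Theta_k$, then only terminals can be non-essential, by Lemma~\ref{lem:suff}. The converse follows from Proposition~\ref{prop:normal} and the fact that every cycle of length at least five belongs to $\Theta_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Consider a frame with at most three terminals. Then $F$ has no split. If $D=\emptyset$, then an edge $xy$ of $R$ is critical exactly when there is a third terminal, $xy\notin E(F)$, and no other edge of $R$ joins $x$ and $y$. Thus the admissible expansions with $D=\emptyset$ are of type (i), and every graph of type (i) with at least four vertices is such an expansion.

Now let $H$ be a prime expansion with at least four vertices, and suppose that $z\in D$. Since $z$ has degree at least two, there are two other terminals $x,y$, with $N_H(z)=\{x,y\}$ and $D=\{z\}$. The vertex of a short edge would have degree one or be a twin of $z$. So all edges of $R$ are long, and $H$ is of type (ii). Conversely, every graph of type (ii) is an expansion of such a frame with no short edge. The result follows from Theorem~\ref{thm:main}.
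\end{proof}

\section{Counting non-essential vertices}\label{sec:bounds}

The following lemma will be used to check the examples for sharpness.

\begin{lemma}\label{lem:three}
Let $H$ be a prime admissible expansion in which every terminal is incident with at least three long edges. Then $H$ is tidy, it is not locally equivalent to a cycle, and its non-essential vertices are exactly its terminals.
\end{lemma}
\begin{proof}
Let $x$ be a terminal, and let $\vf\in L(H)$ satisfy $\vf(x)\notin\{0,\vp(x)\}$. Let $e$ be a long edge at $x$, and let $v$ be the vertex next to $x$ in its sequence. Since $\inn{\vf}{\vt_v}=0$, the support of $\vf$ meets $P_e$. So $\vf$ has weight at least four, and $H$ is tidy.

By Lemma~\ref{lem:tri}(iii), $x$ is not inner, and so $H$ is not locally equivalent to a cycle. All path vertices are essential by Lemma~\ref{lem:suff}. If $x$ were essential, then $x$ and $v$ would lie in the same part of the partition in Theorem~\ref{thm:paths}, because both are in $\supp(\vt_v)$. This would make $x$ inner.
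\end{proof}

Note also that a $2$-connected graph with no $4$-cycle is prime. Indeed, the edges across a split form a complete bipartite graph, and by $2$-connectivity each of its sides has at least two vertices.

\subsection{Short edges form a forest}

Mader~\cite{Mader} proved that in a $k$-connected graph, a cycle of edges that are each needed for $k$-connectivity contains a vertex of degree $k$. The next two results are modeled on his theorem.

\begin{lemma}\label{lem:mader}
In a tidy admissible expansion, let $e$ be a short edge that is the only edge of $R$ crossing a weak cut $(A,B)$ with hinge $c$. Then no path of short edges in $R\setminus e$ joins an end of $e$ to $c$.
\end{lemma}
\begin{proof}
Choose a counterexample in which the path $Q$ is as short as possible. Write $e=ab$ with $a\in A$ and $b\in B$, where $Q$ starts at $a$. Let $e'=aa'$ be the first edge of $Q$. Since $e'$ is critical, it is the only edge of $R$ crossing some weak cut $(A',B')$ with $a\in A'$ and $a'\in B'$. Denote the hinge of this cut by $c'$, if there is one.

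If $c'$ were on $Q$, then the subpath from $a'$ to $c'$ would give a shorter counterexample. Hence $V(Q)-a\subseteq B'$, and in particular $c\in B'$. Since $e$ does not cross $(A',B')$, either $b\in A'$ or $b=c'$.

By Lemma~\ref{lem:lift}(ii), a nonzero vector $\vp[Z]\in L(F)$ is its own lift, and so $|Z|\ge3$. By Lemma~\ref{lem:euler}, $S(F)$ therefore has an Eulerian vector that agrees with $\vp$ at $c$, and at $c'$ if it exists. Let $F'$ be the corresponding fundamental graph. Then $F'\setminus c$ has no edge between $A$ and $B$. Also, $(A',B')$ is a split of $F'$ if it has no hinge, and otherwise $F'\setminus c'$ has no edge between $A'$ and $B'$.

\medskip\noindent
\textbf{Claim.} For some $W\in\{A,B\}$, the set $U:=A'\cap W$ contains an end of $e$, and no edge of $F'$ or of $R\setminus\{e,e'\}$ has exactly one end in $U$.

Suppose that $c'$ exists. Choose $W$ with $c'\notin W$. Then the end of $e$ in $W$ belongs to $A'$. If one of the stated edges has an end in $U$, then its other end is in $(A'+c')\cap(W+c)=U$.

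Suppose that $(A',B')$ is a split. Then $a,b\in A'$. For either choice of $W$, an edge of $R\setminus\{e,e'\}$ with an end in $U$ has its other end in $A'\cap(W+c)=U$. The same holds for edges of $F'$, provided that $U$ has no neighbor in $B'$. So we may assume that both $A'\cap A$ and $A'\cap B$ have neighbors in $B'$ in the graph $F'$. Since $(A',B')$ is a split, they have the same set of neighbors in $B'$, and this set lies in $(A+c)\cap(B+c)=\{c\}$. Thus $(A',B'-c)$ is a weak cut with hinge $c$. By Theorem~\ref{thm:prime}, an edge of $R$ crosses it, and this edge can only be $e'$. Then $a'\ne c$, and $Q\setminus a$ gives a shorter counterexample. This proves the claim.

\medskip
Let $u$ be the end of $e$ in $U$. It is the only vertex of $U$ among $a,b,a'$. We have $\rho_F(U)=0$ and $c\notin U$. If $|U|\ge2$, then $(U-u,V(F)-U)$ is a weak cut with hinge $u$ crossed by no edge of $R$, contrary to Theorem~\ref{thm:prime}.

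So $U=\{u\}$. Then $u$ is isolated in $F$ and is incident with no edge of $R\setminus\{e,e'\}$. We have $u\notin D$, because $u$ is not isolated in the expansion. Now $\vh_u$ has weight at most three, so it is a triangle. But $\vh_u(u)=\beta\ne\vp(u)$, which contradicts tidiness.
\end{proof}

\begin{proposition}\label{prop:forest}
In a tidy admissible expansion, the short edges form a forest on $V(F)$ with at least two components.
\end{proposition}
\begin{proof}
Suppose that a short edge $e$ lies on a cycle of short edges, possibly of length two. Take a weak cut crossed only by $e$. The rest of the cycle joins the two sides of the cut, so the cut has a hinge on the cycle. This contradicts Lemma~\ref{lem:mader}.

Suppose that the short edges form a spanning tree. There are at least two terminals, so the tree has an edge $e=ab$ with $a$ a leaf. Take a weak cut $(A,B)$ crossed only by $e$, with $a\in A$. Every terminal other than $a$ is joined to $b$ by a path of short edges in $R\setminus e$. So by Lemma~\ref{lem:mader}, the cut has no hinge. It follows that $A=\{a\}$, which is impossible for a split.
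\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take the expansion given by Proposition~\ref{prop:normal}. It has exactly $r$ short edges by Lemma~\ref{lem:tidy}. So it has at least $r+2$ terminals by Proposition~\ref{prop:forest}.

For equality, let $F$ be edgeless on $\{x,y,z_1,\dots,z_r\}$ and let $D=\emptyset$. Join $y$ to each other terminal by three long edges, and join $x$ to each $z_i$ by one short edge. The expansion is $2$-connected and has no $4$-cycle, so it is prime. The edge $xz_i$ is critical, as shown by the weak cut with hinge $y$ and side $\{z_i\}$. By Lemmas~\ref{lem:three} and~\ref{lem:tidy}, there are exactly $r+2$ non-essential vertices, and exactly $r$ essential vertices are not inner.
\end{proof}

\subsection{Rank-width}

A \emph{rank-decomposition} of $G$ is a tree of maximum degree at most three whose leaves are the vertices of $G$. Each edge of the tree divides $V(G)$ into two \emph{sides}. The \emph{width} is the largest cut-rank of a side, and the \emph{rank-width} of $G$ is the least width of a rank-decomposition~\cite{OS}. It is invariant under local equivalence. The proof below follows the pattern of the computation of the branch-width of complete graphs by Robertson and Seymour~\cite{RS}.

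\begin{proof}[Proof of Theorem~\ref{thm:rw}]
Graphs with at most three vertices have rank-width at most one. So by Theorem~\ref{thm:main}, it suffices to bound the rank-width of an expansion $H$ with at most $k$ terminals. Divide the terminals as equally as possible into sets $N_1,N_2,N_3$, with indices modulo $3$. Then $M_i:=N_i\cup N_{i+1}$ has at most $\lceil2k/3\rceil$ elements. Assign each edge of $R$ to an index $i$ such that $M_i$ contains both of its ends. The \emph{$i$-blocks} are the sets $V(P_e)$ with $e$ assigned to $i$ and the one-element subsets of $N_i$.

Let $Y$ be a union of $i$-blocks. The triangles $\vt_v$ for $v\in Y-M_i$ are independent and are supported in $Y\cup M_i$. Their values at each $x\in M_i-Y$ lie in $\{0,\vp(x)\}$. Hence $\dim L(H)_Y\ge|Y-M_i|-|M_i-Y|$, and so $\rho_H(Y)\le|M_i|$. Also, the vertex set of a subpath of $P_e$ has cut-rank at most $2\le\lceil2k/3\rceil$.

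For each block, take a rooted binary tree that adds its vertices in path order. Combine the trees of the $i$-blocks into one rooted binary tree, and join the resulting trees, of which there are at most three, at a new node. This gives a rank-decomposition of width at most $\lceil2k/3\rceil$.

For equality, let $F$ be edgeless on $k$ vertices and let $D=\emptyset$. Join each pair of terminals by $3k$ edges of $R$, and let every $P_e$ have two vertices. The expansion $H$ is $2$-connected and has no $4$-cycle. So it is prime, and it has exactly $k$ non-essential vertices by Lemma~\ref{lem:three}. Suppose that $H$ has a rank-decomposition of width less than $2k/3$. For a side $X$, let $T(X)$ be the set of ends of the edges $e$ with $V(P_e)\subseteq X$. Call $X$ \emph{small} if $|T(X)|<2k/3$.

Let $X$ and $Y$ be the sides of a tree edge. The paths $P_e$ meeting both sides form an induced matching, so there are fewer than $k$ of them. Hence each pair of terminals lies in $T(X)$ or in $T(Y)$, and so one of these sets, say $T(Y)$, is $V(F)$. For each $x\in T(X)$, choose an edge $e$ at $x$ such that $P_e$ lies on the side not containing $x$, and take the edge of $H$ from $x$ to $P_e$. These edges give an identity submatrix of the $X\times Y$ adjacency matrix. Thus $|T(X)|\le\rho_H(X)$, and exactly one of $X,Y$ is small.

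Direct each tree edge away from its small side. Some node has no outgoing edge, and it is not a leaf because one-element sides are small. So $V(H)$ is partitioned into at most three small sides $X_i$. Fewer than $3k$ paths $P_e$ meet two of them, and so each pair of terminals lies in some $T(X_i)$. Since $\sum_i|T(X_i)|<2k$, some terminal lies in only one set $T(X_i)$. That set must contain all $k$ terminals, a contradiction.
\end{proof}

\section{Prime graphs with at most $k$ non-pivotal vertices}\label{sec:pivot}

We first describe how a local equivalence class divides into pivot equivalence classes. A related description is due to Fon-Der-Flaass~\cite{FDF}; see also~\cite[Theorem~7.2]{KO}. For an even set $I$ of $H$, let
\[
\vg_I(v):=\begin{cases}
\alpha&\text{if }v\in I,\\
\beta&\text{if $v$ has an odd number of neighbors in $I$},\\
\gamma&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:twist}
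If $(G,\va,\vb)$ is a presentation of $S(H)$, then $\va+\vb=\vg_I$ for some even set $I$. Conversely, for every even set $I$ and every choice of pivots in the definition of $H*I$, there is a presentation $(H*I,\va,\vb)$ of $S(H)$ with $\va+\vb=\vg_I$.
\end{lemma}
\begin{proof}
For a complete vector $\vg$, let $q_{\vg}(\vf)$ be the parity of the number of vertices at which $\vf$ and $\vg$ agree. Checking one coordinate at a time gives $q_{\vg}(\vf+\vf')=q_{\vg}(\vf)+q_{\vg}(\vf')+\inn{\vf}{\vf'}$. So $q_{\vg}$ is linear on $L(H)$. For a presentation $(G,\va,\vb)$, let $J$ be the set on which $\vg$ agrees with $\va$. Evaluating $q_{\vg}$ on the basis of this presentation, we see that it vanishes on $L(H)$ if and only if
\begin{equation}\label{eq:star}
\text{for all $v$:}\qquad \vg(v)=\vb(v)\iff |N_G(v)\cap J|\text{ is odd}.
\end{equation}
Thus if \eqref{eq:star} holds for one presentation, it holds for all of them.

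The vector $\vg=\va+\vb$ satisfies \eqref{eq:star} for $(G,\va,\vb)$. So it does for $(H,\alpha,\beta)$, which is the first assertion.

Now let $I$ be even. Then $\vg=\vg_I$ satisfies \eqref{eq:star} for $(H,\alpha,\beta)$, with $J=I$. By Proposition~\ref{prop:basic}(iv), pivoting an edge inside $J$ removes exactly its two ends from $J$. After all the pivots, we have a presentation $(G,\va,\vb)$ in which $J$ is independent. Now apply local complementations at the vertices of $J$. By Proposition~\ref{prop:basic}(iv), the sum of the two vectors becomes $\va(v)$ at each $v\in J$, becomes $\vb(v)$ at each $v$ with an odd number of neighbors in $J$, and is unchanged elsewhere. By \eqref{eq:star}, it is now $\vg$.
\end{proof}

By Proposition~\ref{prop:basic}(v), $H*I$ is therefore unique up to pivot equivalence. Next we locate the vertices at which all three values are bad.

\begin{lemma}\label{lem:rigid}
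Let $H$ be a prime expansion with at least five vertices, and let $v$ lie on $P_e$. If $e$ is rigid, then $\gamma$ is bad at $v$ in $S(H)$. The converse holds if $H$ satisfies (i) and (ii) of Proposition~\ref{prop:normal}.
\end{lemma}
\begin{proof}
Let $e=xy$ be rigid, with $V(P_e)=\{v,w\}$ and $\pi(x)\triangle\pi(y)=\pi(z)$. Then $\vp[x]+\vp[y]+\vp[z]\in L(H)$. Adding $\vt_v+\vt_w$ gives the triangle $\gamma[v]+\gamma[w]+\vp[z]$, so $\gamma$ is bad at $v$.

Conversely, suppose that $\gamma$ is bad at $v$. By Lemma~\ref{lem:suff}, so is $\alpha$. By Lemmas~\ref{lem:tri}(v) and~\ref{lem:tidy}, $e$ is long. Reversing its sequence if necessary, we may assume that $w:=v^+$ is a path vertex. Put $x:=v^-$, $y:=w^+$, and $L:=L(H)$.

Let $(X,Y)$ be a split of $H*v\setminus v$ with $w\in X$. Since $H$ is prime, Lemma~\ref{lem:conn} shows that $\rho_H(X)=\rho_H(Y)=2$ and that there are $\vf\in L_{X+v}$ and $\vf'\in L_{Y+v}$ with value $\gamma$ at $v$. The triangles $\vt_v$ and $\vt_w$ have values $\beta$ and $\alpha$ at $v$, and they are orthogonal to $\vf'$. So their supports meet $Y$, that is, $x,y\in Y$. Both triangles now lie in $L_{Y+v+w}$, and they have distinct nonzero values at $w$. By Lemma~\ref{lem:conn},
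\[
\rho_H(Y+v+w)=\rho_H(Y+v)-1=1 .
\]
Since $H$ is prime, $X=\{w,z\}$ for some vertex $z$. Thus $\vf$ is a triangle with support $\{v,w,z\}$, and $\vf(w)=\gamma$ by Lemma~\ref{lem:tri}(iii). Hence
\begin{equation}\label{eq:rigid}
\vf+\vt_v+\vt_w=\vp[x]+\vp[y]+\vf[z]\in L .
\end{equation}

Suppose that $z$ is a path vertex. It lies on $P_e$ by Proposition~\ref{prop:normal}(ii), and so it comes before $x$ or after $y$ in the sequence. The supports of $\vf$ and $\vt_z$ meet only in $z$, so $\vf(z)=\beta$. Adding $\vt_z$ to \eqref{eq:rigid} gives $\vp[\{x,y\}\triangle\{z^-,z^+\}]\in L$. If $z$ comes before $x$, then $x$ is a path vertex, and Lemma~\ref{lem:lift}(i) forces $x=z^+$. Similarly, if $z$ comes after $y$, then $y=z^-$. In both cases the vector has weight two, a contradiction.

So $z$ is a terminal, and $\vf(z)=\vp(z)$ by tidiness. By \eqref{eq:rigid} and Lemma~\ref{lem:lift}(i), $x$ and $y$ are terminals. Moreover, $\alpha[\pi(x)\triangle\pi(y)\triangle\pi(z)]\in L$. As $\alpha$ is Eulerian, $\pi(x)\triangle\pi(y)=\pi(z)$.
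\end{proof}

An essential vertex can be non-pivotal, so we need to be able to enlarge the set of terminals.

\begin{lemma}\label{lem:promote}
Let $X\subseteq V(H)$. Suppose that $H$ is an admissible expansion of $(F,D,R)$ and $V(F)\subseteq X$, or that $H$ is a cycle, $|X|\ge3$, and $D=\emptyset$. Then $H$ is an admissible expansion of a frame $(H[X],D,R')$.
\end{lemma}
\begin{proof}
Cut the sequences, or the cycle, at the vertices of $X$. Each piece containing a vertex outside $X$ gives an edge of $R'$. Then $H$ is an expansion of $(H[X],D,R')$, with the same $\pi$ and $\vp$ as before. Let $e$ be a short edge of $R'$, and let $v$ be the vertex of $P_e$.

Suppose that $e$ was already a short edge of $R$. Take a weak cut $(A,B)$ of the old frame crossed only by $e$, and apply Lemma~\ref{lem:uncrossed} to the expansion $H\setminus v$ of $(F,D,R\setminus e)$. Taking minors does not increase $\rho$. So $(\hat A\cap X,\hat B\cap X)$ is a weak cut of the new frame, and $e$ is the only edge of $R'$ crossing it.

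Otherwise, reversing the sequence if necessary, we may assume that $u:=v^+$ is not an old terminal. (For a cycle, use either direction.) Let $c$ be the first vertex of $X$ after $u$. Then $c\ne v^-$. We have $\alpha[v]+\beta[u]+\vp[u^+]\in L(H)$, where $u^+$ is either $c$ or a vertex outside $X$. Hence $\beta[u]$ is a vector of $S(H[X])|^c_{\vp(c)}$, and $(\{u\},X-\{u,c\})$ is a weak cut with hinge $c$. The edges of $R'$ at $u$ are $e$ and possibly an edge to $c$. So $e$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
Let $G$ be prime with at least five vertices. Suppose that $G$ is pivot-equivalent to $H*I\in\Theta_k^*$. By Lemma~\ref{lem:twist} and Proposition~\ref{prop:basic}(iv), $S(H)$ has a presentation $(G,\va,\vb)$ with $\va+\vb=\vg_I$. Let $v$ be a path vertex. The values $\alpha$ and $\beta$ are bad at $v$ by Lemma~\ref{lem:suff}. If $\vg_I(v)\ne\gamma$, then $v$ lies on the path of a rigid edge, and $\gamma$ is also bad by Lemma~\ref{lem:rigid}. In either case, $\va(v)$ and $\vb(v)$ are bad. So only terminals can be non-pivotal in $G$.

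Conversely, suppose that the set $X$ of non-pivotal vertices has at most $k$ elements. Since $\Theta\subseteq\Theta_2\subseteq\Theta_k^*$, we may assume by Theorem~\ref{thm:KO}(iii) that $|X|\ge3$. Then $|V(G)|\ge6$, because no graph on four vertices is prime.

We claim that $G$ is locally equivalent to an admissible expansion $H$ with terminal set $X$ such that every path vertex at which $\gamma$ is bad in $S(H)$ lies on the path of a rigid edge. If $G$ is locally equivalent to a cycle $H$, then $\gamma$ is never bad, since $H*v\setminus v$ is a cycle of length at least five. In this case Lemma~\ref{lem:promote} proves the claim. Otherwise, take $H$ from Proposition~\ref{prop:normal}. Its terminals are non-essential, so they belong to $X$. All three values are bad at the vertices on the path of a rigid edge, so this path is disjoint from $X$. Thus rigid edges remain rigid when we apply Lemma~\ref{lem:promote}, and the claim follows from Lemma~\ref{lem:rigid}.

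Take a presentation $(G,\va,\vb)$ of $S(H)$, and write $\va+\vb=\vg_I$ with $I$ even. A path vertex $v$ is pivotal in $G$, so if $\vg_I(v)\ne\gamma$, then $\gamma$ is bad at $v$. By the claim, $I$ is compatible. By Lemma~\ref{lem:twist} and Proposition~\ref{prop:basic}(v), $G$ is pivot-equivalent to $H*I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Since $\Theta_k\subseteq\Theta_k^*$, one direction follows from Theorem~\ref{thm:pivot}. For the other, let $G$ be a prime bipartite graph with at least five vertices and at most $k$ non-pivotal vertices.

We first show that $\gamma$ is never bad in $S(G)$. Suppose that $(X,Y)$ is a split of $G*v\setminus v$. By Lemma~\ref{lem:conn}, $\rho_G(X)=2$ and some $\vf\in L(G)_{X+v}$ has $\vf(v)=\gamma$. Write $\vf=\vf_1+\vf_2$, where $\vf_i$ is a sum of basis vectors from the $i$-th color class. At each vertex, one of $\vf_1,\vf_2$ has its value in $\{0,\alpha\}$ and the other in $\{0,\beta\}$. So both lie in $L(G)_{X+v}$, and their values at $v$ are $\alpha$ and $\beta$ in some order. Lemma~\ref{lem:conn} gives $\rho_G(X+v)=1$, which is impossible as $G$ is prime.

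If $S(G)$ has a presentation $(H,\va,\vb)$ with $H$ a cycle, then $\va(v)$ is bad at every vertex $v$, and so $\va(v)\ne\gamma$. Otherwise we use Proposition~\ref{prop:normal}, noting that $G$ has at most $k$ non-essential vertices. In both cases we obtain a presentation $(H,\va,\vb)$ with $H\in\Theta_k$ in which $\va$ never takes the value $\gamma$. The constant vector $\vg=\gamma$ satisfies \eqref{eq:star} for $(G,\alpha,\beta)$, and hence for $(H,\va,\vb)$, where $J=\emptyset$. So $\vb$ never takes the value $\gamma$ either, and $\va+\vb=\gamma$. By Proposition~\ref{prop:basic}(v), $G$ is pivot-equivalent to $H$.
\end{proof}

\appendix

\section{Two examples with three terminals}\label{app}

One might hope that Theorem~\ref{thm:main} holds with $D=\emptyset$, so that only subdivisions of multigraphs occur, and that Theorem~\ref{thm:pivot} holds with $\Theta_k$ in place of $\Theta_k^*$. Both statements are true for $k=2$ by Theorem~\ref{thm:KO}, and both fail for $k=3$. In the two examples, $F$ is the path $xzy$ and $D=\{z\}$. The triangle $\vh_z=\alpha[x]+\alpha[y]+\beta[z]$ exhibits a bad value at each terminal.

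\begin{proposition}
Some prime graph with exactly three non-essential vertices is not locally equivalent to any admissible expansion of a frame $(F',\emptyset,R')$ with at most three terminals.
\end{proposition}
\begin{proof}
Join each pair of terminals by three edges of $R$, and let every $P_e$ have four vertices. The expansion $H$ is prime by Theorem~\ref{thm:prime}, and its non-essential vertices are $x,y,z$ by Lemma~\ref{lem:three}. Suppose that $(H',\va,\vb)$ is a presentation of $S(H)$, where $H'$ is an expansion as in the statement. Its terminals are $x,y,z$ by Lemma~\ref{lem:suff}.

If a terminal $u$ is incident with an edge of $R'$, then $\va(u)$ is bad at $u$, and so $\va(u)=\vh_z(u)$. Since $\va$ is Eulerian, this cannot hold for all three terminals. By the symmetry of $x$ and $y$, we may therefore assume that $x$ is an end of every edge of $R'$. Then $\va(x)=\alpha$, and so the forest $H'\setminus x$ is locally equivalent to $H\setminus x$. But forests have rank-width at most one, while $H\setminus x$ contains an induced $5$-cycle through $y$, which has rank-width two.
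\end{proof}

\begin{proposition}
Some prime graph with exactly three non-pivotal vertices is not pivot-equivalent to any graph in $\Theta_3$.
\end{proposition}
\begin{proof}
Let $R$ consist of three edges $xy$, and let every $P_e$ have two vertices. The expansion $H$ is prime, and its non-essential vertices are $x,y,z$ by~\cite[Lemma~6.7]{KO}. All edges of $R$ are rigid, so $\{x\}$ is compatible. By Theorem~\ref{thm:pivot}, $G:=H*x$ has exactly three non-pivotal vertices.

Suppose that $G$ is pivot-equivalent to $H'\in\Theta_3$. The terminals of $H'$ are $x,y,z$, and $S(H)$ has a presentation $(H',\va,\vb)$ with $\va+\vb=\vg_{\{x\}}$. Since $H'$ has path vertices, some sequence of $H'$ ends at a terminal $u\in\{x,z\}$. So $\va(u)$ or $\vb(u)$ is bad at $u$. But $\va(u)+\vb(u)=\vh_z(u)$ is also bad at $u$. This makes $u$ essential, a contradiction.
\end{proof}

\end{document}
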